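\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Ham}{\mathcal{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Sharp uniqueness and nonuniqueness results for Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniqueness for the equation
$$u''+m(|A^{1/2}u|^2)Au=0,$$
where $A$ is a nonnegative self-adjoint operator and $m\geq0$ is continuous. Ghisi and Gobbino proved local uniqueness of regular solutions when the first or the second time derivative of $|A^{1/2}u|^2$ is nonzero at $t=0$.

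We extend their theorem to degeneracies of any finite order $k$, and to all the data covered by the local existence theory. For $\alpha$-H\"older nonlinearities the exact condition is $k(1-\alpha)<2$. Under an Osgood-type condition on $m$ no nondegeneracy is needed.

We also show that the remaining regularity assumptions cannot be dropped. Below the Gevrey threshold of the existence theory, nondegenerate data can have two smooth solutions. In the energy space uniqueness fails even for $m(\sigma)=1+\sigma$, with data in any Gevrey class of order greater than one. This answers the four questions raised by Ghisi and Gobbino.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35L90, 35L72, 35L80, 35A02.

\noindent{\bf Key words:} Kirchhoff equations, uniqueness, continuity modulus, Gevrey spaces, weak solutions, convex integration.
\end{abstract}

\section{Introduction}

Throughout this paper $H$ is a real Hilbert space with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a nonnegative self-adjoint operator on $H$. For a continuous $m:[0,+\infty)\to[0,+\infty)$ we study the problem
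\begin{equation}\label{pbm}
u''(t)+m(|A^{1/2}u(t)|^2)Au(t)=0,\qquad u(0)=u_0,\quad u'(0)=u_1.
\end{equation}
When $A=-\Delta$ this is Kirchhoff's model for vibrating strings and membranes.

We call a solution \emph{strong} if $(u,u')$ is continuous in $D(A^{3/4})\times D(A^{1/4})$, and \emph{weak} if it is continuous in the energy space $D(A^{1/2})\times H$. Local strong solutions exist for data in a Gevrey-type class determined by the continuity modulus $\omega$ of $m$ (see \cite{hirosawa,gg:loss} and Theorem~\ref{thm:exist} below). They are unique if $m$ is positive and Lipschitz continuous \cite{ap}.

For non-Lipschitz $m$, Arosio and Spagnolo \cite{as} found examples of nonuniqueness, and characterized it when $u_0$ and $u_1$ lie in a single eigenspace of $A$. The only general result we know of is due to Ghisi and Gobbino \cite{gg}. They proved local uniqueness for any $\omega$ provided that
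\begin{equation}\label{hp:gg}
\langle Au_0,u_1\rangle\neq0\qquad\text{or}\qquad |A^{1/2}u_1|^2\neq m(|A^{1/2}u_0|^2)|Au_0|^2,
\end{equation}
and provided that the data are smoother, by a factor $A^{3/4}$, than existence requires. Their paper ends with four questions.
\begin{itemize}
\item[(Q1)] Is nonuniqueness confined to data in a single eigenspace?
\item[(Q2)] If \eqref{hp:gg} fails, is at least the trajectory, parametrized by $|A^{1/2}u|^2$, unique?
\item[(Q3)] Can the regularity of the data be lowered?
\item[(Q4)] Does uniqueness extend to weak solutions?
\end{itemize}
The last one concerns smooth $m$ as well. Weak-strong uniqueness and energy conservation for weak solutions are listed as open in \cite{gg:gap}. Campos, Killip and Visan \cite{ckv} recently constructed global weak solutions for $m(\sigma)=(1+\sigma)^{-2}$, and left their uniqueness open.

Our main result, Theorem~\ref{thm:main}, improves \cite{gg} in three ways. It needs no regularity beyond that of the existence theory. It replaces \eqref{hp:gg} by a condition involving a \emph{contact order} $k$, of which \eqref{hp:gg} is the case $k\leq2$. It needs no nondegeneracy at all if $\int_0^1(x\omega(x))^{-1/2}dx$ diverges.

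The other results show that each remaining hypothesis is needed. Theorem~\ref{thm:deg} identifies exactly the data for which uniqueness holds for every $\alpha$-H\"older $m$, and answers (Q1) and (Q2) in the negative. Theorem~\ref{thm:rough} shows that the Gevrey exponent cannot be lowered, which completes the answer to (Q3). For (Q4), uniqueness holds for analytic data, and for Lipschitz $m$ under the energy inequality (Theorem~\ref{thm:weak}), but it fails in general (Theorem~\ref{thm:wild}).

Several ideas are borrowed. Comparing two solutions at equal values of $|A^{1/2}u|^2$ is the key idea of \cite{gg}. What we add is that, for $k\geq3$, the time lag between the solutions satisfies a singular equation which is stable because of a sign. The approximated energies and the resonant coefficients go back to \cite{dgcs,cjs}, and the device of reading off $m$ from a solution with monotone $|A^{1/2}u|^2$ is taken from \cite{gg:loss}. Chains of modes that excite one another were used in \cite{gg:road,gg:bill} to obtain blow-up for a forced equation. The proof of Theorem~\ref{thm:wild} follows the pattern of convex integration, as in \cite{dls}.

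Section~\ref{sec:statements} contains the notation and the statements, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:open} some questions that we could not settle.

\section{Preliminaries and statements}\label{sec:statements}

As in \cite{gg}, we assume that $H$ has an orthonormal basis $\{e_j\}$ with $Ae_j=\lambda_j^2e_j$ and $\lambda_j\geq0$. To a function $u$ we associate $U=(z,w):=(A^{1/2}u,u')$, with components $U_j=(z_j,w_j)\in\re^2$, and we set
$$\|U\|_\beta^2:=\sum_j(1+\lambda_j)^{2\beta}|U_j|^2.$$
The linear equation $u''+c(t)Au=0$ becomes
\begin{equation}\label{lin}
U_j'=\lambda_jB(c(t))U_j,\qquad B(c):=\begin{pmatrix}0&1\\-c&0\end{pmatrix}.
\end{equation}
Weak solutions of \eqref{pbm} are continuous in $\|\cdot\|_0$ and satisfy \eqref{lin} with $c=m(|z|^2)$. Strong solutions are also continuous in $\|\cdot\|_{1/2}$. We write
$$\sigma_0:=|A^{1/2}u_0|^2,\qquad c_0:=m(\sigma_0),\qquad \psi(t):=|A^{1/2}u(t)|^2-\sigma_0.$$
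Two solutions with the same data and the same $\psi$ coincide, because they solve the same linear system. We say that two solutions \emph{branch} if they have the same data but coincide in no interval $[0,T_1]$ with $T_1>0$.

A \emph{continuity modulus} is a continuous, increasing, subadditive function $\omega$ on $[0,+\infty)$ with $\omega(0)=0$. A function $m$ is \emph{$\omega$-continuous} if $|m(a)-m(b)|\leq L\,\omega(|a-b|)$ for some $L$. For $\lambda\geq1$ we set
\begin{equation}\label{phi}
\varphi_\omega(\lambda):=\begin{cases}\lambda\,\omega(1/\lambda)&\text{if }c_0>0,\\ 1/\ep,\ \text{ where }\ep\sqrt{\omega(\ep)}=1/\lambda,&\text{if }c_0=0,\end{cases}
\end{equation}
and $\varphi_\omega(\lambda):=\varphi_\omega(1)$ for $\lambda<1$. The data are \emph{admissible} if
$$\sum_j(1+\lambda_j)e^{r\varphi_\omega(\lambda_j)}|U_j(0)|^2<+\infty\qquad\text{for some }r>0.$$
For $\omega(x)=x^\alpha$ with $\alpha<1$, and $c_0>0$, this is the Gevrey class of order $1/(1-\alpha)$.

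\begin{thmbibl}[\cite{hirosawa,gg:loss}; see {\cite[Section 2]{gg:survey}}]\label{thm:exist}
If $m$ is $\omega$-continuous and the data are admissible, then \eqref{pbm} has at least one local strong solution.
\end{thmbibl}

For data in $D(A^\infty)$, let $\bar u$ solve $\bar u''+c_0A\bar u=0$ with these data, and let $\bar\psi:=|A^{1/2}\bar u|^2-\sigma_0$. The \emph{contact order} $k\in\{1,2,\ldots,\infty\}$ is the order of vanishing of $\bar\psi$ at $t=0$. It depends only on the data and on $c_0$. Since
$$\bar\psi'(0)=2\langle Au_0,u_1\rangle,\quad \bar\psi''(0)=2\big(|A^{1/2}u_1|^2-c_0|Au_0|^2\big),\quad \bar\psi'''(0)=-8c_0\langle Au_0,Au_1\rangle,$$
condition \eqref{hp:gg} says that $k\leq2$.

\begin{thm}[Uniqueness]\label{thm:main}
Let $m$ be $\omega$-continuous, and let $u$ and $v$ be strong solutions of \eqref{pbm} in $[0,T]$.
\begin{enumerate}
\item[(1)] If $m(|A^{1/2}u(t)|^2)>0$ in $[0,T]$ and $\int_0^1dx/\omega(x)=+\infty$, then $u=v$ in $[0,T]$.
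\item[(2)] If the data are admissible and
\begin{equation}\label{osg2}
\int_0^1\frac{dx}{\sqrt{x\,\omega(x)}}=+\infty,
\end{equation}
then $u=v$ in some interval $[0,T_1]$ with $T_1>0$.
\item[(3)] If the data are admissible and \eqref{osg2} fails, then the data lie in $D(A^\infty)$. If in addition $k<\infty$ and
\begin{equation}\label{flat}
m(\sigma)-m(\sigma_0)=o\big(|\sigma-\sigma_0|^{1-2/k}\big)\qquad\text{as }\sigma\to\sigma_0,
\end{equation}
then $u=v$ in some interval $[0,T_1]$ with $T_1>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Condition \eqref{flat} is automatic for $k\leq2$, so (2) and (3) contain the local uniqueness theorem of \cite{gg}. They can be applied again at any later time at which their hypotheses hold, which gives the continuation statement of \cite{gg} as well. Statement (1) requires nothing of the data, so it also applies outside the existence class.

Condition \eqref{osg2} holds for $\omega(x)\sim x\log^2x$, and it is optimal. To see this, take $H=\re^2$, $A=\mathrm{Id}$, $u_0=(1,0)$, $u_1=(0,1)$, and $m(\rho^2)=\rho^{-4}-\rho^{-1}\omega(|\rho-1|)$ near $\rho=1$, an example of the type studied in \cite{as}. The equation for $\rho=|u|$ is $\rho''=\omega(|\rho-1|)$, with $\rho(0)=1$ and $\rho'(0)=0$. It has a nonconstant solution as soon as \eqref{osg2} fails.
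\end{rmk}

\begin{thm}[The exact condition in H\"older classes]\label{thm:deg}
Fix $\alpha\in(0,1)$ and $c_0\geq0$. Let $(u_0,u_1)$ be admissible for $\omega(x)=x^\alpha$ and this $c_0$, with $Au_0\neq0$ and contact order $k$.
\begin{enumerate}
\item[(1)] If $k(1-\alpha)<2$, the strong solution is locally unique for every $\alpha$-H\"older $m$ with $m(\sigma_0)=c_0$.
\item[(2)] If $k(1-\alpha)\geq2$, there is an $\alpha$-H\"older $m$ with $m(\sigma_0)=c_0$ for which two strong solutions branch. If moreover $k<\infty$, then $m$ can be taken $(1-2/k)$-H\"older, and the two solutions satisfy $\psi'(t)\sim ky_it^{k-1}$, where $y_1\neq y_2$ both have the sign of $-\bar\psi^{(k)}(0)$.
\end{enumerate}
\end{thm}

\begin{rmk}
In particular $o$ cannot be replaced by $O$ in \eqref{flat} when $k\geq3$. As an example take $H=\re^2$, $A=\mathrm{diag}(1,16)$, $c_0=1$, $u_0=(8,1)$, $u_1=(-8,4)$, for which $k=3$ and $\bar\psi'''(0)<0$. For a suitable $1/3$-H\"older $m$ there are two solutions with increasing $\psi$. Their trajectories differ, because $\psi'\sim3y_i^{1/3}\psi^{2/3}$. This answers (Q1) and (Q2).
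\end{rmk}

\begin{thm}[Nonuniqueness below the Gevrey threshold]\label{thm:rough}
Let $\lambda_j=j$ for $j\geq1$, let $\alpha\in(0,1)$, and let $0<\mu<1-\alpha$. There exist an $\alpha$-H\"older $m:[0,+\infty)\to[1/2,3/2]$ and data with
$$|U_j(0)|\leq C\exp(-j^\mu),\qquad\langle Au_0,u_1\rangle>0,$$
for which two solutions in $C^1([0,T];D(A^\infty))$ branch.
\end{thm}

For $\mu=1-\alpha$ such data would be admissible, with $k=1$, and uniqueness would hold.

We turn to weak solutions. Let $M$ be a primitive of $m$, and let $\Ham(t):=|u'(t)|^2+M(|A^{1/2}u(t)|^2)$. This energy is constant along strong solutions.

\begin{thm}[Weak solutions: uniqueness]\label{thm:weak}
Let $u$ be a weak solution of \eqref{pbm} in $[0,T]$.
\begin{enumerate}
\item[(1)] If the data are analytic, namely $\sum_je^{r\lambda_j}|U_j(0)|^2<+\infty$ for some $r>0$, then $u$ is a strong solution. Hence Theorem~\ref{thm:main} applies to it.
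\item[(2)] If $m$ is positive and locally Lipschitz, $\|U(0)\|_{1/2}<+\infty$, and $\Ham(t)\leq\Ham(0)$ in $[0,T]$, then $u$ coincides with the strong solution as long as both exist.
\end{enumerate}
\end{thm}

Statement (1) is a direct consequence of the linear theory of \cite{dgcs,cjs}. We include it because the next result shows that it is optimal.

\begin{thm}[Weak solutions: nonuniqueness]\label{thm:wild}
Let $A$ be unbounded, let $m$ be of class $C^1$, and let $\varphi\geq0$ be any function with $\varphi(\lambda)=o(\lambda)$ as $\lambda\to+\infty$. Let $(\hat u_0,\hat u_1)$ have finitely many nonzero components, and assume that $\hat\sigma:=|A^{1/2}\hat u_0|^2$ satisfies $\hat\sigma>0$, $m(\hat\sigma)>0$ and $m'(\hat\sigma)\neq0$.

Then for every $\eta>0$ there exist data in $D(A^\infty)$ with
$$\sum_je^{\varphi(\lambda_j)}|U_j(0)-\hat U_j(0)|^2\leq\eta$$
for which \eqref{pbm} has both a local strong solution and a weak solution such that
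$$\|U(t)\|_\beta=+\infty\qquad\forall\beta>0,\quad\forall t\in(0,T].$$
This weak solution satisfies $\Ham(t)>\Ham(0)$ for some arbitrarily small times $t$.
\end{thm}

The theorem applies to $m(\sigma)=1+\sigma$ and to $m(\sigma)=(1+\sigma)^{-2}$. For these equations, the data with two weak solutions are dense in every Gevrey class of order greater than one.

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that may change from line to line. We use the matrix $N:=B(1)-B(0)$ and the quadratic forms
$$P(U):=2\langle A^{1/2}z,w\rangle,\qquad b(U):=|A^{1/2}z|^2,\qquad F(U):=2|A^{1/2}w|^2-2c_0b(U).$$
For regular enough solutions of \eqref{lin} we have
\begin{equation}\label{derivs}
\psi'=P(U),\qquad(|w|^2)'=-cP(U),\qquad\psi''=F(U)-2(c-c_0)b(U).
\end{equation}

\subsection{Technical lemmata}

Given an $\omega$-continuous $c$ on $[0,T]$, extend it by a constant, and let $c_\ep(t)$ be its mean over $[t,t+\ep]$. Then $|c_\ep-c|\leq C\omega(\ep)$ and $|c_\ep'|\leq C\omega(\ep)/\ep$. The first lemma is classical \cite{dgcs,cjs}.

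\begin{lemma}\label{lem:lin}
Let $S_\lambda(t,s)$, for $0\leq s\leq t\leq T$, be the propagator of $X'=\lambda B(c(t))X$.
\begin{enumerate}
\item[(a)] If $c$ is positive and Lipschitz, then $\|S_\lambda(t,s)\|\leq C\exp\big(C\int_s^t|c'|\big)$, where $C$ depends only on $\min c$ and $\max c$.
\item[(b)] If $c\geq0$ is $\omega$-continuous, then $\|S_\lambda(t,s)\|\leq C(1+\lambda)\exp\big(C\varphi_\omega(\lambda)(t-s)\big)$, with $C$ independent of $\lambda$. Here the second line of \eqref{phi} can always be used, and the first one can be used if $c$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For a positive Lipschitz function $\gamma$, the energy $E=w^2+\gamma z^2$ of $X=(z,w)$ satisfies
$$|E'|\leq\left(\frac{|\gamma'|}{\gamma}+\lambda\frac{|\gamma-c|}{\sqrt\gamma}\right)E.$$
For (a) take $\gamma=c$. In (b) we can assume $\lambda\geq1$. In the first case take $\gamma=c_\ep$ with $\ep=1/\lambda$. In the second take $\gamma=c_\ep+\omega(\ep)$ with $\ep=1/\varphi_\omega(\lambda)$, and note that $\gamma^{-1/2}\leq\lambda\ep\leq C\lambda$.
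\end{proof}

\begin{lemma}\label{lem:log}
If $c_0=0$, or if $\int_0^1dx/\omega(x)<+\infty$, then $\varphi_\omega(\lambda)/\log\lambda\to+\infty$. In particular admissible data lie in $D(A^\infty)$.
\end{lemma}

\begin{proof}
Subadditivity gives $\omega(y)/y\leq2\omega(x)/x$ for $0<x\leq y$. Hence $\omega(x)\geq x/C$ in $[0,1]$, and for $c_0=0$ this yields $\varphi_\omega(\lambda)\geq\lambda^{2/3}/C$. In the other case it is enough to note that
$$\frac{x|\log x|}{4\omega(x)}\leq\int_x^{\sqrt x}\frac{dy}{\omega(y)}\to0\qquad\text{as }x\to0^+.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:comp}
Let $m$ be $\omega$-continuous, let the data be admissible, and assume that $\varphi_\omega(\lambda)/\log\lambda\to+\infty$. Consider the coefficients $c=m(\sigma_0+\chi(t))$, where $\chi(0)=0$ and the Lipschitz constant of $\chi$ is at most a given number. If $T$ is small enough, the solutions $U$, $\tilde U$ of \eqref{lin} corresponding to two such coefficients $c$, $\tilde c$ satisfy in $[0,T]$, for every $\beta$,
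\begin{equation}\label{comp}
\|U(t)\|_\beta\leq C_\beta,\qquad\|U(t)-\tilde U(t)\|_\beta\leq C_\beta\int_0^t|c-\tilde c|.
\end{equation}
Moreover, setting $G(t):=\max_{[0,t]}|c-c_0|$, we have
\begin{equation}\label{expand}
\psi''(t)=\bar\psi''(t)-2|Au_0|^2(c(t)-c_0)+O(tG(t)).
\end{equation}
All constants are uniform in $\chi$.
\end{lemma}

\begin{proof}
Let $K_j$ be the bound given by Lemma~\ref{lem:lin}(b) for $\lambda=\lambda_j$ and $t-s=T$. For small $T$ we have
\begin{equation}\label{moments}
\sum_j(1+\lambda_j)^\beta K_j^4|U_j(0)|^2<+\infty\qquad\forall\beta\geq0.
\end{equation}
Now $|U_j|\leq K_j|U_j(0)|$, and Duhamel's formula gives $|U_j-\tilde U_j|\leq\lambda_jK_j^2|U_j(0)|\int_0^t|c-\tilde c|$. This proves \eqref{comp}. Taking $\tilde c=c_0$ we find $F(U)=\bar\psi''+O(tG)$. Since $b(U)=|Au_0|^2+O(t)$, \eqref{expand} follows from \eqref{derivs}.
\end{proof}

For a strong solution $\psi$ is Lipschitz continuous, so Lemma~\ref{lem:comp} can be applied with $\chi=\psi$.

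\subsection{Uniqueness under Osgood conditions}

We attach subscripts $u$ and $v$ to the functions $\psi$ and $c$ of the two solutions.

\paragraph{Proof of Theorem~\ref{thm:main}(1)}
Let $W:=U-V$ and $y(t):=\|W(t)\|_{-1/2}$. Since $U$ and $V$ are bounded in $\|\cdot\|_{1/2}$, we have $|\psi_u-\psi_v|\leq Cy$, hence $|c_u-c_v|\leq C\omega(y)$. With $c_\ep$ the regularization of $c_u$,
$$W_j'=\lambda_jB(c_\ep)W_j+\lambda_j\big[(c_u-c_\ep)NW_j+(c_u-c_v)NV_j\big].$$
The last term has $\|\cdot\|_{-1/2}$-norm at most $C(\omega(\ep)+\omega(y))$. Let $C_1\geq1$ be the constant of Lemma~\ref{lem:lin}(a) for $c_\ep$, which can be taken independent of $\ep$, and let $K:=2C_1$.

Suppose that $y(t)=\ep$, $y(t+h)=K\ep$, and $y\leq K\ep$ in between. Setting $\xi:=h\omega(\ep)/\ep$, Duhamel's formula gives $K\ep\leq C_1e^{C\xi}(1+C\xi)\ep$. Therefore $\xi\geq1/C$, and
$$h\geq\frac1C\int_\ep^{K\ep}\frac{dx}{\omega(x)}.$$
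If $y$ is not identically zero, we apply this between the first times at which $y$ reaches the levels $K^{-n}$ and $K^{-n+1}$. Summing over all large $n$ we obtain $T=+\infty$, a contradiction.\qed

\paragraph{Proof of Theorem~\ref{thm:main}(2)}
If $c_0>0$ and $\int_0^1dx/\omega=+\infty$, we apply (1) in a short interval. Otherwise Lemmata~\ref{lem:log} and~\ref{lem:comp} apply. Let $X(t):=\max_{[0,t]}|\psi_u-\psi_v|$. By \eqref{derivs} and \eqref{comp} we have $|\psi_u''-\psi_v''|\leq C\omega(X)$, hence
$$X(t)\leq Z(t):=C\int_0^t(t-s)\,\omega(X(s))\,ds.$$
Now $Z''\leq C\omega(Z)$ and $Z'\geq0$, so that $(Z')^2\leq2CZ\omega(Z)$. Since $Z(0)=0$, condition \eqref{osg2} forces $Z\equiv0$.\qed

\subsection{Uniqueness for finite contact order}

We prove Theorem~\ref{thm:main}(3). Since $\sqrt{x\omega(x)}\leq C\omega(x)$ in $[0,1]$, the failure of \eqref{osg2} implies that $\int_0^1dx/\omega<+\infty$. Hence Lemmata~\ref{lem:log} and~\ref{lem:comp} apply. We write $\bar\psi(t)=\kappa t^k+O(t^{k+1})$ with $\kappa\neq0$. In this subsection the symbols $o$ and $O$ refer to $t\to0^+$. For vectors they are meant in every norm $\|\cdot\|_\beta$.

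\paragraph{Asymptotic behavior}
We claim that every strong solution satisfies
\begin{equation}\label{asympt}
\psi'(t)=k\kappa t^{k-1}(1+o(1)),\qquad G(t)=o(t^{k-2}).
\end{equation}
This is clear for $k=1$. For $k\geq2$ let $X(t):=\max_{[0,t]}|\psi|$. By \eqref{flat} we have $G\leq o(1)X^{1-2/k}$, and then \eqref{expand} gives $X\leq Ct^k+Ct^2X^{1-2/k}$. By Young's inequality $X\leq Ct^k$. Therefore $G=o(t^{k-2})$, and integrating \eqref{expand} we obtain \eqref{asympt}.

\paragraph{The time lag}
By \eqref{asympt}, the function $\tau:=\psi_v^{-1}\circ\psi_u$ is well defined for small $t$, and $\tau(t)/t\to1$. Set
$$p(t):=\psi_u'(t),\quad q(t):=\psi_v'(\tau(t)),\quad\delta(t):=\tau(t)-t,\quad\delta^*(t):=\sup_{(0,t]}|\delta'|.$$
Then $\tau'=p/q\to1$, so $\delta^*$ is finite. It is enough to prove that $\delta^*(t)\leq o(1)\delta^*(t)$, because then $\psi_u=\psi_v$ near $0$.

Let $D(t):=\psi_v''(\tau(t))-\psi_u''(t)$. We have $(q^2-p^2)'=2pD$ and $p(0)=q(0)$, hence
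\begin{equation}\label{lag}
\delta'(t)=\frac{p^2-q^2}{q(p+q)}=-\frac{1+o(1)}{k^2\kappa^2t^{2k-2}}\int_0^tp(s)D(s)\,ds.
\end{equation}

The function $\tilde V(t):=V(\tau(t))$ solves $\tilde V_j'=(1+\delta')\lambda_jB(c)\tilde V_j$ with the \emph{same} coefficient $c=c_u$ as $U$. By Duhamel's formula and \eqref{moments}, $\tilde V-U=O(t\delta^*)$. With $g:=c-c_0$, \eqref{derivs} gives
$$D=F(\tilde V)-F(U)-2g\big(b(\tilde V)-b(U)\big)=O(t\delta^*).$$
If $k\leq2$, then \eqref{lag} yields $|\delta'|\leq Ct^{3-k}\delta^*$, and we are done.

\paragraph{The case $k\geq3$}
Here we need the leading term of $D$. Let $\bar S$ be the propagator for the constant coefficient $c_0$, and let $\mathcal N$ act as $\lambda_jN$ on the $j$-th component. Then
\begin{align*}
E_1(t)&:=U(t)-\bar U(t)=\int_0^tg(s)\,\bar S(t-s)\,\mathcal NU(s)\,ds,\\
E_2(t)&:=\tilde V(t)-\bar U(\tau(t))=\int_0^tg(s)\,\bar S(\tau(t)-\tau(s))\,\mathcal N\tilde V(s)\,\tau'(s)\,ds.
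\end{align*}
Hence $E_1$ and $E_2$ are $O(tG)$, and $E_2-E_1=O(tG\delta^*)$. Since $F$ is quadratic and $F(\bar U)=\bar\psi''$, we obtain
$$D=\bar\psi''(\tau)-\bar\psi''(t)+O(tG\delta^*)=\kappa k(k-1)(k-2)t^{k-3}\delta+o(t^{k-2})\,\delta^*.$$
Thus \eqref{lag} becomes
$$\delta'=-(k-1)(k-2)\frac Jt+e,\qquad J(t):=t^{3-2k}\int_0^ts^{2k-4}\delta(s)\,ds,\qquad|e|\leq o(1)\delta^*.$$
The first term is not small, but it has a favorable sign. Indeed, with $Y:=\delta-(k-2)J$, a direct computation gives
$$(t^{k-2}Y)'=t^{k-2}e,\qquad(t^{k-1}J)'=t^{k-2}Y.$$
Both $Y$ and $J$ vanish at $0$. Integrating twice we find $k(k-1)|J(t)|\leq t\sup_{(0,t]}|e|$. Therefore $\delta^*(t)\leq2\sup_{(0,t]}|e|\leq o(1)\delta^*(t)$.\qed

\subsection{Nonuniqueness for degenerate data}

Statement (1) of Theorem~\ref{thm:deg} follows from Theorem~\ref{thm:main}(3). To prove (2), let $n:=k$ if $k<\infty$, and otherwise let $n$ be any integer with $n(1-\alpha)\geq2$. Then $n\geq3$ and $\nu:=1-2/n\geq\alpha$. Moreover $\bar\psi=\kappa t^n+O(t^{n+1})$, with $\kappa=0$ if and only if $k=\infty$.

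Assume first that $c_0>0$. Write $[x]^\nu:=\mathrm{sign}(x)|x|^\nu$. Given $h>0$, we set
\begin{equation}\label{defm}
m(\sigma_0+x):=c_0-\frac{n(n-1)h}{2|Au_0|^2}\,[x]^\nu
\end{equation}
for small $|x|$, and we extend $m$ by constants.

We claim that every $y\neq0$ such that
\begin{equation}\label{root}
y=\kappa+h[y]^\nu,\qquad\varrho:=\frac{n-1}{n+1}\,h\nu|y|^{\nu-1}<1,
\end{equation}
gives a strong solution with $\psi'\sim nyt^{n-1}$. Let $\mathcal K$ be the compact convex set of the $1$-Lipschitz functions $\chi$ on $[0,T]$ with $|\chi(t)-yt^n|\leq Rt^{n+1}$. To $\chi\in\mathcal K$ we associate the function $\psi$ given by \eqref{lin} with $c=m(\sigma_0+\chi)$. This map is continuous by \eqref{comp}.

Let $T\to0$ with $R$ fixed. By \eqref{expand}, \eqref{root} and the mean value theorem,
$$\left|\frac{\psi''(t)}{n(n-1)}-yt^{n-2}\right|\leq h\big|[\chi(t)]^\nu-[y]^\nu t^{n-2}\big|+Ct^{n-1}\leq\big((1+o(1))h\nu|y|^{\nu-1}R+C\big)t^{n-1},$$
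where $C$ does not depend on $R$. Since $\psi(0)=\psi'(0)=0$, it follows that
$$|\psi(t)-yt^n|\leq\big((1+o(1))\varrho R+C\big)t^{n+1}.$$
Choosing $R$ large and then $T$ small, we obtain $\psi\in\mathcal K$. Schauder's theorem proves the claim.

It remains to find two solutions of \eqref{root}. If $\kappa=0$ we take $h=1$ and $y=\pm1$. If $\kappa\neq0$ we look for $y=-\mathrm{sign}(\kappa)x$ with $x>0$, which leads to $h=(x+|\kappa|)x^{-\nu}$. The right-hand side has a strict minimum $h_*$ at a point $x_*$, where $h_*\nu x_*^{\nu-1}=1$. For $h$ slightly larger than $h_*$ there are two roots near $x_*$, and for both of them $\varrho$ is close to $(n-1)/(n+1)$.

Finally let $c_0=0$. Then $k\geq3$ forces $A^{1/2}u_1=0$, so $\bar\psi\equiv0$ and $\bar u$ is itself a solution. We use \eqref{defm} for $x\leq0$ with $h=1$, we set $m=0$ for $x>0$, and the root $y=-1$ gives a second solution.\qed

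\subsection{Nonuniqueness below the Gevrey threshold}

We prove Theorem~\ref{thm:rough}. The idea is that a tiny difference between the two solutions in one mode is amplified by resonance. The amplified mode then produces a difference in the next lower mode, and the process repeats.

\paragraph{Parameters}
Let $\vartheta:=(1-\alpha-\mu)/2$, and fix an integer $p\geq\max\{2/\vartheta,4/\mu\}$. We use only the frequencies $l_0=1$, $l_1$ (a large integer), and $l_{n+1}=l_n^p$ for $n\geq1$, and we relabel the modes accordingly. Let $a_0:=1$, and for $n\geq1$ set
$$\gamma_n:=l_n^{1-\alpha},\quad T_n:=l_n^{-\vartheta},\quad a_n:=e^{-l_n^\mu},\quad b_n:=e^{-l_n^{\mu/2}},\quad\eta_n:=e^{-l_n^{\mu/(2p)}}.$$
Note that $\eta_{n+1}=b_n$, and that each of $a_n,b_n,\eta_n$ is smaller than any fixed power of the next term in the list $a_n,b_n,\eta_n,l_n^{-1}$ when $l_1$ is large. In this subsection constants do not depend on $l_1$ or on the indices, and $o(1)$ tends to $0$ as $l_1\to+\infty$, uniformly in all other variables.

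\paragraph{The coupled system}
Fix $n_*\geq1$. For a function $\ep(t)$ to be chosen, and $B:=B(1+\ep)$, consider
\begin{equation}\label{coupled}
X_j'=l_jBX_j,\qquad Y_j'=(1+d)\,l_jBY_j,\qquad1+d:=\frac{P(X)}{P(Y)},\qquad0\leq j\leq n_*.
\end{equation}
The data are $X_j(0)=Y_j(0)=a_j(1,1)$, except that we add $\frac12l_{n_*}^2a_{n_*}b_{n_*}(-1,1)$ to $Y_{n_*}(0)$. Writing $X=(z,w)$ and $Y=(\tilde z,\tilde w)$, we see as in \eqref{derivs} that
\begin{equation}\label{conserved}
|\tilde z|^2-|z|^2\quad\text{and}\quad|\tilde w|^2-|w|^2\quad\text{are constant, and of size }O(a_{n_*}^2).
\end{equation}
Let $Z_j:=Y_j-X_j$, and let $\wedge$ denote the determinant of two vectors of $\re^2$.

We define $\ep$ in consecutive stages $[t_n,t_{n-1}]$, for $n=n_*,\ldots,1$, starting from $t_{n_*}=0$. Stage $n$ will have the following properties.
\begin{itemize}
\item[(S1)] It lasts at most $T_n$. The function $\ep$ vanishes at its endpoints, $|\ep|\leq l_n^{-\alpha}$, and $|\ep'|\leq4\gamma_n$.
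\item[(S2)] Throughout the stage $|X_n|\leq b_n$ and $|Y_n|^2\leq2\eta_n$. At some time $|Y_n|^2\geq\eta_n$, and at the end $|Y_n|\leq b_n$.
\item[(S3)] At time $t_n$ there is a number $I\in[b_nl_n^{-p},b_n]$ such that
$$X_n\wedge Y_n\geq\tfrac12l_n^2a_n^2I,\qquad|Z_j|\leq\sqrt{l_n}\,l_j^2a_jI\quad\forall j<n.$$
\end{itemize}
For $n=n_*$, (S3) holds with $I=b_{n_*}$. Assume that the stages before stage $n$ have been constructed and that (S3) holds. We write $l,a,\gamma$ for $l_n,a_n,\gamma_n$. The estimates below are valid as long as the upper bounds in (S1) and (S2) hold, and the construction will show that these are never violated.

\paragraph{The other modes}
For $j<n$ the elapsed time is at most $2T_n=o(1)/l_j$, hence
\begin{equation}\label{frozen}
X_j=a_j\big((1,1)+o(1)\big),\qquad Y_j=a_j\big((1,1)+o(1)\big).
\end{equation}
The same holds for $j=n$ at time $t_n$.

For $j>n$, the total variation of $\ep$ after stage $j$ is at most $Cl_{j-1}$. The proof of Lemma~\ref{lem:lin}(a) is not affected by the factor $1+d$, so
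$$|X_j|^2+|Y_j|^2\leq Cb_j^2e^{Cl_{j-1}}\leq b_j,\qquad\text{hence}\qquad\sum_{j>n}l_j(|X_j|^2+|Y_j|^2)\leq a^2.$$
In particular $P(X)$ and $P(Y)$ are $2+o(1)$, the system is regular, and $d=o(1)$. More precisely,
$$|d|\leq C\sum_{j<n}l_ja_j|Z_j|+Cl(|X_n|^2+|Y_n|^2)+Ca^2,\qquad|Z_j(t)|\leq C|Z_j(t_n)|+Cl_ja_j\int_{t_n}^t|d|.$$
By (S3) and Gronwall's lemma,
\begin{equation}\label{estd}
|d(t)|\leq C\sqrt l\,I+Cl\max_{[t_n,t]}\big(|X_n|^2+|Y_n|^2\big),\qquad\text{and in particular}\quad l|d|=o(1).
\end{equation}

\paragraph{Amplification}
Write $X_n=|X_n|(\cos\theta,-\sin\theta)$, and define the angle $\tilde\theta$ of $Y_n$ in the same way. Then
$$\theta'=l(1+\ep\cos^2\theta),\qquad(\log|X_n|^2)'=l\ep\sin2\theta.$$
The same formulas, multiplied by $1+d$, hold for $Y_n$. Thus $\theta'$ and $\tilde\theta'$ lie in $[l/2,2l]$, and $|(\log|Y_n|^2)'|\leq2\gamma$.

We keep $\ep=0$ until $\sin2\theta=0$, and from then on we use the feedback $\ep:=-l^{-\alpha}\sin2\theta$. Since $\int_s^t\sin^22\theta\geq(t-s)/8-C/l$, we have
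\begin{equation}\label{decay}
|X_n(t)|^2\leq2e^{-\gamma(t-s)/8}|X_n(s)|^2\qquad\text{for }t_n\leq s\leq t.
\end{equation}

Let $W:=X_n\wedge Y_n$ and $Q:=\langle X_n,Y_n\rangle$. The matrix $B$ has zero trace, and $l\|B+B^T\|\leq\gamma$. Decomposing $Y_n$ along $X_n$ and $X_n^\perp$ we find
$$|W'|\leq Cl|d|(|Q|+|W|),\qquad Q'=\big[(\log|X_n|^2)'+O(l|d|)\big]Q+O(\gamma|W|).$$
By \eqref{decay}, the second relation gives $|Q(t)|\leq Ca^2e^{-\gamma(t-t_n)/8}+C\max_{[t_n,t]}|W|$. Hence
$$|W(t)-W(t_n)|\leq Cla^2\int_{t_n}^t|d(s)|\,e^{-\gamma(s-t_n)/8}\,ds+o(1)\max_{[t_n,t]}|W|.$$
As long as the exponential is at least $I$, we have $|X_n|^2+|Y_n|^2\leq Ca^2I^{-16}\leq I/l$, so $|d|\leq C\sqrt l\,I$ by \eqref{estd}. Afterwards the integrand is at most $I$. The first term is therefore at most $Cl^{3/2}a^2I$, which is $o(1)W(t_n)$ by (S3). It follows that $W\geq W(t_n)/2$, and
$$|Y_n(t)|\geq\frac{W(t)}{|X_n(t)|}\geq\frac{aI}{C}\,e^{\gamma(t-t_n)/16}.$$
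So $|Y_n|^2$ reaches $\eta_n$ within a time $Cl^\mu/\gamma=o(1)T_n$. We switch the feedback off at the next zero of $\sin2\theta$. This takes a time $O(1/l)$, and multiplies $|Y_n|$ by $1+o(1)$.

\paragraph{Damping}
We keep $\ep=0$ until $\sin2\tilde\theta=0$. Then we use $\ep:=-l^{-\alpha}\sin2\tilde\theta$ up to the first time $t_{n-1}$ at which $|Y_n|\leq b_n$ and $\sin2\tilde\theta=0$. Now $|Y_n|$ decays exponentially as in \eqref{decay}, so this takes a time at most $Cl^{\mu/2}/\gamma$. Meanwhile $|X_n|\leq Ca\exp(Cl^{\mu/2})\leq b_n$. This proves (S1) and (S2). Since $|(\log|Y_n|^2)'|\leq2\gamma$, we also have
$$I_n:=\int_{t_n}^{t_{n-1}}|Y_n|^2\,dt\in[\eta_n/l_n,\eta_n].$$

\paragraph{Effect on the lower modes}
We show that, if $n\geq2$, then (S3) holds for $n-1$ with $I=I_n$. For $t$ in stage $n$ set
$$\delta:=\int_{t_n}^td,\qquad J:=\int_{t_n}^t\ep d,\qquad\Gamma:=\int_{t_n}^t(|\delta|+|J|),\qquad\Theta:=\delta B(1)+JN.$$
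Then $\Theta'=dB$ and $B\Theta-\Theta B=(J-\ep\delta)\,\mathrm{diag}(-1,1)$. For $j<n$, the vector $\tilde Z_j:=Z_j-l_j\Theta X_j$ solves
$$\tilde Z_j'=(1+d)l_jB\tilde Z_j+l_j^2\big[(J-\ep\delta)\,\mathrm{diag}(-1,1)+dB\Theta\big]X_j.$$
The propagator of this equation over the stage is $\mathrm{Id}+o(1)$. Let $\zeta:=\sqrt l\,b_n$, and note that $\zeta=o(1)I_n$. From \eqref{frozen} and (S3) we obtain
\begin{equation}\label{Zj}
Z_j=l_ja_j\Big[(\delta,-\delta-J)+o(1)(|\delta|+|J|)\Big]+l_j^2a_j\Big[(-1,1)\int_{t_n}^tJ+o(1)\Gamma+O(\zeta)\Big].
\end{equation}
We insert \eqref{Zj} in the two relations \eqref{conserved}. Here $\sum_{j<n}l_ja_j^2=1+o(1)$ and $\sum_{j<n}l_j^2a_j^2\leq C$, while $X_n$ and the modes $j>n$ contribute $O(b_n^2)$. The result is
$$2\delta=-\tilde z_n^2+R_1,\qquad2J=|Y_n|^2+R_2,\qquad|R_i|\leq o(1)(|\delta|+|J|)+C(\Gamma+\zeta).$$
Hence $|\delta|+|J|\leq C(|Y_n|^2+\Gamma+\zeta)$, and Gronwall's lemma gives $\Gamma\leq CI_n$. At time $t_{n-1}$ we therefore have $|\delta|+|J|\leq CI_n$ and $\int_{t_n}^{t_{n-1}}J=(\frac12+o(1))I_n$. So \eqref{Zj} becomes
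$$Z_j(t_{n-1})=l_j^2a_jI_n\Big[\tfrac12(-1,1)+o(1)+O(1/l_j)\Big].$$
In particular $X_{n-1}\wedge Y_{n-1}=(1+o(1))l_{n-1}^2a_{n-1}^2I_n$ if $n\geq2$, and (S3) follows.

\paragraph{Conclusion}
After $t_0$ we set $\ep=0$, up to time $2T_1$. By (S1), in stage $n$ we have $|\ep(t)-\ep(s)|\leq C\min\{l_n^{-\alpha},l_n^{1-\alpha}|t-s|\}\leq C|t-s|^\alpha$. Since $\ep$ vanishes between stages, it is $\alpha$-H\"older uniformly in $n_*$. For $n\geq1$ we have $|X_n|^2\leq b_n$ and $|Y_n|^2\leq2\eta_n$ at all times.

By the Ascoli theorem we can let $n_*\to+\infty$ along a subsequence. We obtain a solution of the infinite system \eqref{coupled} with the same bounds, and with
$$X(0)=Y(0),\qquad|\tilde z|^2\equiv|z|^2,\qquad\max_{[0,2T_n]}|Y_n|^2\geq\eta_n\quad\forall n\geq1.$$
Since $(|z|^2)'=P(X)\geq1$, the formula $m(|z(t)|^2):=1+\ep(t)$ defines an $\alpha$-H\"older function on an interval, which we extend by constants. Let $\tau(t):=\int_0^t(1+d)$. Then $U:=X$ and $V:=Y\circ\tau^{-1}$ give two solutions of \eqref{pbm} with values in $D(A^\infty)$ and with the required data. They branch because $b_n<\eta_n$ for every $n$.\qed

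\subsection{Uniqueness of weak solutions}

\paragraph{Proof of Theorem~\ref{thm:weak}(1)}
The coefficient $c=m(|z|^2)$ is continuous on $[0,T]$, hence $\omega$-continuous for some $\omega$. The second line of \eqref{phi} gives $\varphi_\omega(\lambda)=\lambda\sqrt{\omega(\ep)}=o(\lambda)$. By Lemma~\ref{lem:lin}(b), $U$ is continuous in every norm $\|\cdot\|_\beta$.\qed

\paragraph{Proof of Theorem~\ref{thm:weak}(2)}
For $\Lambda>0$ set
\begin{gather*}
\sigma_\Lambda:=\sum_{\lambda_j\leq\Lambda}z_j^2,\qquad\Ham_\Lambda:=\sum_{\lambda_j\leq\Lambda}w_j^2+M(\sigma_\Lambda),\qquad r_\Lambda:=\sum_{\lambda_j>\Lambda}|U_j|^2,\\
E_\Lambda:=\int_0^\Lambda r_\lambda\,d\lambda=\sum_j\min\{\lambda_j,\Lambda\}|U_j|^2.
\end{gather*}
Since $m$ is positive, $\Ham-\Ham_\Lambda$ is comparable with $r_\Lambda$. Moreover
$$|\Ham_\Lambda'|=\big|m(\sigma_\Lambda)-m(|z|^2)\big|\,|\sigma_\Lambda'|\leq Cr_\Lambda E_\Lambda.$$
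The energy inequality now gives $r_\Lambda(t)\leq Cr_\Lambda(0)+C\int_0^tr_\Lambda E_\Lambda$. We apply Gronwall's lemma and then integrate with respect to $\Lambda$. Since $E_\Lambda$ is nondecreasing in $\Lambda$, we obtain
$$E_\Lambda(t)\leq C\|U(0)\|_{1/2}^2\exp\Big(C\int_0^tE_\Lambda\Big).$$
Thus $E_\Lambda$ is bounded on some $[0,T_1]$, with $T_1$ and the bound independent of $\Lambda$.

On this interval $\|U\|_{1/2}$ is bounded, so $c$ is Lipschitz continuous. By Lemma~\ref{lem:lin}(a) the solution is strong, and by Theorem~\ref{thm:main}(1) it is the only strong solution. As long as $u$ agrees with the strong solution we have $\Ham(t)=\Ham(0)$, so the argument can be restarted at any such time.\qed

\subsection{Nonuniqueness of weak solutions}

We prove Theorem~\ref{thm:wild}. Let $c_*:=m(\hat\sigma)$. Fix a compact interval $\mathcal I\subset(0,+\infty)$, centered at $c_*$, on which $m$ has a local inverse $f$ of class $C^1$ with $f(c_*)=\hat\sigma$. Let $\varkappa:=c_*f'(c_*)\neq0$. We take $\mathcal I$ so small that
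\begin{equation}\label{small}
\left|\frac{xf'(y)}{\varkappa}-1\right|\leq\frac1{100}\qquad\forall x,y\in\mathcal I.
\end{equation}
In this subsection $C$ and $O(\cdot)$ depend only on $m$ and $\mathcal I$.

A \emph{$\delta$-approximation} on $[0,T]$ is a pair $(c,U)$ with the following properties:
\begin{itemize}
\item $c$ is continuous, with values in $\mathcal I$ at distance at least $\sqrt\delta$ from the endpoints;
\item $U=(z,w)$ solves \eqref{lin} and has finitely many nonzero components;
\item the defect $R:=f(c)-|z|^2$ satisfies $\delta<R<3\delta$.
\end{itemize}
The next lemma absorbs most of the defect into one new mode, which starts from almost zero.

\begin{lemma}\label{lem:step}
There exists $\delta_0>0$ with the following property. Let $(c,U)$ be a $\delta$-approximation with $\delta\leq\delta_0$, let $\xi\in(0,T)$, and let $\lambda_j$ be large enough. Then there is a $(\delta/4)$-approximation $(\tilde c,\tilde U)$ with $|\tilde c-c|\leq C\delta$, in which $\tilde U$ is the sum of
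\begin{itemize}
\item a solution $\check U$ with $\check U(0)=U(0)$ and $\|\check U-U\|_0\leq\xi$ in $[0,T]$,
\item a new component $\tilde U_j$ with $|\tilde U_j(0)|\leq Ce^{-\varphi(\lambda_j)-\sqrt{\lambda_j}}$, $|\tilde U_j|^2\leq C\delta$ in $[0,T]$, and $|\tilde U_j|^2\geq\delta/C$ in $[\xi,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\tilde c$ with values in $\mathcal I$, let $\check U=(\check z,\check w)$ solve \eqref{lin} with coefficient $\tilde c$ and data $U(0)$. Only finitely many modes are involved, so Duhamel's formula and an integration by parts give
\begin{equation}\label{weakcont}
\max_{[0,T]}\|\check U-U\|_0\leq C_U\max_{t\in[0,T]}\Big|\int_0^t(\tilde c-c)\Big|,
\end{equation}
where $C_U$ does not depend on $\tilde c$.

\emph{Slow variables.} Let $\tau\in(0,\xi/2)$. Let $\zeta:[0,T]\to[0,1]$ be continuous, equal to $0$ in $[0,\tau]$ and to $1$ in $[2\tau,T]$, and set $r:=\zeta\cdot(R-\delta/2)$. The function $m(|z|^2+\delta/2+r)$ is equal to $c$ in $[2\tau,T]$, and is $c+O(\delta)$ elsewhere. By uniform approximation we find smooth functions $\hat c=c+O(\delta)$ and $\rho>0$ such that
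\begin{equation}\label{slow}
\Big|f(\hat c)-|z|^2-\frac\delta2-r\Big|\leq\frac\delta{100},\qquad\Big|\frac{\rho^2}2-r\Big|\leq\frac\delta{100}.
\end{equation}
Taking $\tau$ small and the approximation fine, we can make $\int_0^T|\hat c-c|$ as small as we wish. Note that $\rho^2\leq6\delta$ everywhere, $\rho^2\leq\delta/50$ in $[0,\tau]$, and $\rho^2\geq\delta/2$ in $[\xi,T]$. Set
$$\ep:=-\frac{\rho^2}{4\varkappa}=O(\delta),\qquad\nu:=\Big(\frac{\hat c}{1+\ep-\ep^2/8}\Big)^{1/2},$$
and let $\chi\geq0$ be smooth, with $\chi(0)=1$ and $\chi=0$ in $[\tau,T]$. These functions are now fixed, and $o(1)$ refers to $\lambda:=\lambda_j\to+\infty$, uniformly in $t$.

\emph{The new mode.} Let $L:=\varphi(\lambda)+\sqrt\lambda=o(\lambda)$. Define
$$\theta:=\lambda\int_0^t\nu,\qquad a:=\log\rho-L\chi,\qquad q:=\theta'\ep\sin\theta+\Big(2a'+\frac{\nu'}\nu\Big)\cos\theta,$$
and let $h$ solve $h'=q\cos\theta-\nu'/(2\nu)$ with $h(0)=a(0)$. Then $2h'\theta'+\theta''=2\theta'q\cos\theta$. Therefore $y:=e^h\cos\theta$ solves $y''+\lambda^2\tilde cy=0$ exactly, where
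$$\lambda^2\tilde c:=(\theta')^2+2\theta'q\sin\theta-h''-(h')^2.$$
Since $a'$ and $a''$ are $o(\lambda)$, we have
$$\frac q\lambda=\nu\ep\sin\theta+o(1),\qquad\frac{h'}\lambda=\nu\ep\sin\theta\cos\theta+o(1),\qquad\frac{h''}{\lambda^2}=\nu^2\ep\cos2\theta+o(1).$$
By the choice of $\nu$ this gives
\begin{equation}\label{ctilde}
\tilde c=\hat c-2\nu^2\ep\cos2\theta+\frac{\nu^2\ep^2}8\cos4\theta+o(1).
\end{equation}
Hence $|\tilde c-c|\leq C\delta\leq\sqrt\delta/2$, and $\int_0^t(\tilde c-\hat c)=o(1)$. By \eqref{weakcont} we can therefore ensure that $\|\check U-U\|_0\leq\xi$ and $\big||\check z|^2-|z|^2\big|\leq\delta/100$.

Next, $(h-a)'=\frac12\theta'\ep\sin2\theta+(a'+\nu'/(2\nu))\cos2\theta$. Integrating by parts we find $h-a=O(\delta)+o(1)$, so that
$$e^h=\rho\,e^{-L\chi}\big(1+O(\delta)+o(1)\big).$$
The norm of $\tilde U_j:=(y,y'/\lambda)$ is comparable with $e^h$, and the three bounds on $\tilde U_j$ follow.

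\emph{The new defect.} By \eqref{ctilde}, \eqref{small} and the mean value theorem,
$$\Big|f(\tilde c)-f(\hat c)-\frac{\rho^2}2\cos2\theta\Big|\leq\frac{3\delta}{100}+O(\delta^2)+o(1).$$
Considering $[0,\tau]$ and $[\tau,T]$ separately, we also have
$$\Big|y^2-\frac{\rho^2}2-\frac{\rho^2}2\cos2\theta\Big|\leq\frac\delta{50}+O(\delta^2)+o(1).$$
The two oscillating terms cancel. Using \eqref{slow} we conclude that
$$\Big|f(\tilde c)-|\check z|^2-y^2-\frac\delta2\Big|\leq\frac{8\delta}{100}+O(\delta^2)+o(1)<\frac\delta4,$$
provided that $\delta_0$ is small and $\lambda$ is large.
\end{proof}

\paragraph{Conclusion}
By Peano's theorem, the finite-dimensional equation
$$u''+m(|A^{1/2}u|^2+2\delta_0)Au=0$$
has a local solution with data $(\hat u_0,\hat u_1)$. For small $\delta_0$ and $T$ it gives a $\delta_0$-approximation. We apply Lemma~\ref{lem:step} repeatedly, with $\delta_n:=4^{-n}\delta_0$ and $\xi=\xi_n:=\min\{\delta_n,T/2\}$. We choose the new eigenvalues so that $\lambda_{j_n}\geq2^{n^2}$, and so large that the limit data satisfy the bound by $\eta$. These data lie in $D(A^\infty)$.

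At step $n$ the coefficient changes by $O(\delta_n)$, and the solution changes by $O(\sqrt{\delta_n})$ in $C^0([0,T];\|\cdot\|_0)$. Both sequences therefore converge uniformly. The limit $(c,U)$ solves \eqref{lin} and has zero defect, so $c=m(|z|^2)$ and $u(t):=u_0+\int_0^tw$ is a weak solution of \eqref{pbm}.

For $t\in(0,T]$ and all large $n$ we have
$$|U_{j_n}(t)|\geq\sqrt{\delta_n/C}-\sum_{i>n}\delta_i\geq\frac{2^{-n}\sqrt{\delta_0}}{C}.$$
Since $\lambda_{j_n}\geq2^{n^2}$, it follows that $\|U(t)\|_\beta=+\infty$ for every $\beta>0$.

Finally, we modify $m$ outside a neighborhood of $f(\mathcal I)$ so that it becomes positive and Lipschitz continuous. Theorem~\ref{thm:exist} then gives a local strong solution with the same data, which also solves the original equation for small times. By Theorem~\ref{thm:weak}(2), the weak solution cannot satisfy the energy inequality in any interval $[0,T_1]$.\qed

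\section{Open problems}\label{sec:open}

Theorem~\ref{thm:wild} produces a dense set of data, and its solutions gain energy. It says nothing about a prescribed datum, or about conservative solutions with rough data.

\begin{open}
Let $m(\sigma)=1+\sigma$. Which nonanalytic data have more than one weak solution? Are energy-conserving weak solutions unique for all data in the energy space?
\end{open}

Our results leave a gap between weak and strong solutions.

\begin{open}
For smooth data and smooth positive $m$, what is the infimum of the numbers $\beta\in(0,1/2]$ such that solutions that are continuous in $\|\cdot\|_\beta$ are unique?
\end{open}

The last question concerns moduli close to the Lipschitz one. For nonadmissible data, Theorem~\ref{thm:main}(1) gives uniqueness under Osgood's condition, while Theorem~\ref{thm:rough} covers only H\"older moduli.

\begin{open}
Does Theorem~\ref{thm:rough} have an analogue for every $\omega$ such that $\int_0^1dx/\omega(x)<+\infty$?
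\end{open}

\end{document}
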